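# Loop models and random matrices up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guionnet, Jones, Shlyakhtenko and Zinn-Justin proved that the generating functions of Temperley–Lieb loop models on random planar maps are limits of matrix integrals when the couplings are small. We remove the smallness assumption. The representation holds wherever the generating function converges absolutely, critical points included, and below criticality the convergence is strong. We also treat Hermitian multi-matrix models throughout the interior of their domain of convergence. Our cutoff bounds polynomials in the matrices; we show that a cutoff on the norms of the matrices alone cannot suffice.

## 1. Introduction

Loop models on random planar maps, such as the $O(n)$ and Potts models, are traditionally studied by treating their generating functions as matrix integrals. We show that, for shaded Temperley–Lieb models, this is justified on the whole domain of absolute convergence.

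We use the setting of [GJSZ]. A *vertex* is a shaded Temperley–Lieb diagram $S$ with $|S|$ strings and a marked boundary segment. Fix a finite family $(S_i)_{i\in I}$ of nonempty vertices. A *configuration* is a matching of the boundary points of $S$ and of $k_i$ labelled copies of each $S_i$ which respects the shading and produces a connected planar map. Its strings form closed loops, and the observable is
$$
\mathscr T_t(S)=\sum_{(k_i)}\ \prod_{i\in I}\frac{t_i^{k_i}}{k_i!}\ \sum_{\text{configurations}}\delta^{\#\text{loops}}.
$$
Write $\cup^k$ for $k$ non-nested strings with shaded insides, and put
$$
\mathcal D=\{t\in\mathbb C^I:\ \mathscr T_{|t|}(\cup)<\infty\},\qquad |t|=(|t_i|)_{i\in I}.
$$
For $\delta\ge1$, this is the exact domain of absolute convergence of $\mathscr T_t(S)$ for every nonempty $S$ (Lemma 6).

A Gibbs measure requires a real action. We therefore assume that the family is closed under reflection, $S_i^*=S_{i^*}$, and call $t$ *self-adjoint* if $t_{i^*}=\overline{t_i}$.

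### 1.1 Random matrix models

Let $\Gamma=\mathbb A_n$ be the path with vertices $1,\dots,n$. We take $n=p-1$ if $\delta=2\cos(\pi/p)$, and any $n\ge2$ if $\delta\ge2$. Define weights by
$$\mu(0)=0,\qquad \mu(1)=1,\qquad \mu(v+1)=\delta\mu(v)-\mu(v-1).$$
Even vertices label unshaded regions and odd vertices label shaded ones. An oriented edge $e$ goes from $e^-$ to $e^+$, and $e^o$ is its opposite. We attach to it a matrix $A_e$ of size $M_{e^-}\times M_{e^+}$, where $M_v=\lfloor\mu(v)M\rfloor$ and $A_{e^o}=A_e^*$.

Let $v$ have the parity of the marked region of $S$. Set
$$
P_S^v=\sum_w\sigma_S(w)\,w,\qquad
\sigma_S(w)=\prod_{i<j\text{ joined in }S}\Big(\frac{\mu(e_i^+)}{\mu(e_i^-)}\Big)^{1/2},\qquad
W_t=\sum_{i\in I}t_i\sum_v\mu(v)P^v_{S_i}.
$$
The first sum runs over the loops $w=e_1\cdots e_{2|S|}$ at $v$ such that $e_j=e_i^o$ whenever $i$ and $j$ are joined in $S$. We consider the probability measure
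$$
d\mu_t^{M,L}(A)\ \propto\ \mathbf 1_{\Omega_L}(A)\,e^{M\operatorname{Tr}W_t(A)}\,d\mu^M(A),
$$
where $\mu^M$ is the Gaussian law of §2.1.

The cutoff $\Omega_L$ is built from a nonnegative self-adjoint point $r\in\mathcal D$, by taking $\overline W=W_r$ in (2.3). It imposes upper bounds on the traces and operator norms of polynomials of degree at most $L$. It is a compact neighbourhood of $0$ and does not depend on $t$.

**Theorem 1.** *Let $\delta\in\{2\cos(\pi/p):p\ge3\}\cup[2,\infty)$, let $r$ be as above, and let $t$ be self-adjoint with $|t_i|\le r_i$. There are numbers $\mathscr T_t^{n,v}(S)$, equal to $\mathscr T_t(S)$ if $\delta<2$ and tending to $\mathscr T_t(S)$ as $n\to\infty$ if $\delta\ge2$, with the following properties.*

*(a) For every $\theta<1$ there is $L_0$, independent of $t,S,v$, such that if $L\ge L_0$ and $|t_i|\le\theta r_i$ for all $i$, then*
$$
\lim_{M\to\infty}\int\frac1{M_v}\operatorname{Tr}P_S^v(A)\,d\mu_t^{M,L}=\mathscr T_t^{n,v}(S).
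$$
*Moreover, the free energy converges, and the normalized trace and operator norm of every polynomial in $A$ converge in probability.*

*(b) Without the restriction $|t_i|\le\theta r_i$,*
$$
\lim_{L\to\infty}\limsup_{M\to\infty}\int\Big|\frac1{M_v}\operatorname{Tr}P_S^v(A)-\mathscr T_t^{n,v}(S)\Big|\,d\mu_t^{M,L}=0 .
$$

*(c) $\mathscr T_t$ is a tracial state on the graded Temperley–Lieb algebra $Gr_0(\mathrm{TL})$.*

Part (a) covers every self-adjoint interior point of $\mathcal D$. Parts (b) and (c), with $r=|t|$, cover every self-adjoint point of $\mathcal D$. Thus the range of couplings is the largest one on which the series converges absolutely. For $\delta\ge2$ the limit $n\to\infty$ is taken last, as in [GJSZ], and $L_0$ may depend on $n$.

### 1.2 Multi-matrix models and free Gibbs states

The case $t=0$ is due to Guionnet, Jones and Shlyakhtenko [GJS]. The main theorem of [GJSZ] treats small $t$, with the cutoff $\|A_e\|\le K$. It rests on the perturbative uniqueness theorem of Guionnet and Maurel-Segala [GM06]. Later work on free Gibbs states on planar algebras [CDS] and on the free energy of matrix models [PS] also constructs the models near the Gaussian point.

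Convex potentials are treated by Guionnet and Shlyakhtenko [GS], who prove strong convergence, and by Jekel, Nikitopoulos and Parraud [JNP]. Some low temperature models are analysed in [GM22]. Particular formal series can be solved up to criticality [BIPZ, BE, BBG].

Convexity does not reach the critical point, even for one matrix. For $x^2/2-tx^4$ at $t=1/48$, the equilibrium measure lives on $[-2\sqrt2,2\sqrt2]$, and the potential is concave near both endpoints.

Theorem 1 follows from Theorem 2, which concerns arbitrary potentials on a finite graph. As a consequence, the planar limit theorem of [GM06] extends to the whole interior of the domain of absolute convergence (§3.1).

The proof uses the Langevin equation, following [BS01, GS], and its perturbative expansion, which goes back to [PW]. We replace convexity by two arguments:

- Positivity of the coefficients turns bounds on the planar series into bounds on operator norms.
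- Multiplying the solution by complex numbers at integer times, and applying the three circles theorem, shows that it forgets its initial condition.

Deducing decay from analyticity is a classical idea in statistical mechanics; see [PL].

### 1.3 Two counterexamples

One might hope to keep the cutoff $\|A_e\|\le K$. In §3.2 we exhibit an interior point of $\mathcal D$ at which it gives the wrong limit, or none, for every $K$.

One might also hope that subcriticality of the planar series suffices for every model. In §3.3 we show that Theorem 2(a) fails for a model with crossing loops. Accordingly, we do not claim Theorem 1 for general planar algebras.

### 1.4 List of notations

- $|w|$ is the length of a path $w$.
- $Q^\sharp$ is obtained from a polynomial $Q$ by taking absolute values of its coefficients, and $\|Q\|_1$ is their sum.
- Inequalities between polynomials are coefficientwise.
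- $\|A\|=\max_e\|A_e\|$ for a tuple $A$.
- "W.h.p." means with probability tending to one as $M\to\infty$.
- For random variables, $\limsup\zeta_M\le c$ means that $\zeta_M\le c+\eta$ w.h.p., for each $\eta>0$. The index $M$ may run over any infinite set of integers.

## 2. From planar maps to matrix models

### 2.1 Random matrices associated with a graph

Let $\Gamma=(V,E)$ be a finite graph with positive weights $\mu(v)$. Multiple edges are allowed, and so are edges with $e^-=e^+$, for which we require $e=e^o$. Put
$$m_e=\sqrt{\mu(e^-)\mu(e^+)},\qquad M_v=\lfloor\mu(v)M\rfloor,\qquad N=\sum_vM_v.$$
Decompose the identity of $M_N(\mathbb C)$ into projections $p_v$ of rank $M_v$.

A *tuple* is a family $A_e=p_{e^-}A_ep_{e^+}$, $e\in E$. It is *self-adjoint* if $A_{e^o}=A_e^*$. Self-adjoint tuples form a Euclidean space with
$$|A|_2^2=M\sum_{e\in E}m_e\operatorname{Tr}A_eA_e^*,$$
and $\mu^M$ is its standard Gaussian measure.

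A *polynomial* is a linear combination of paths. The trivial path at $v$ is evaluated as $p_v$, and the adjoint reverses paths. A *potential* is a self-adjoint combination $W=\sum c_ww$ of nontrivial loops.

For a nontrivial loop $w$, its *planar series* is $\tau_W(w)=\sum_{k\ge0}\tau_W^{(k)}(w)$, where
$$
\tau_W^{(k)}(w)=\frac1{k!}\sum_{w_1,\dots,w_k}c_{w_1}\cdots c_{w_k}\sum_{\text{gluings}}\ \prod_{\text{faces }f}\mu(f)\prod_{\text{edges }e}m_e^{-1}.
$$
Here $w,w_1,\dots,w_k$ are drawn as stars. A gluing matches half-edges $e$ with half-edges $e^o$ to form a connected planar map, and each face inherits a label in $V$. We give the trivial loop at $v$ the value $\mu(v)$, and paths which are not loops the value $0$.

Define the normalized cyclic derivative by
$$D_e^W=m_e^{-1}\sum_wc_w\sum_{w=w'e^ow''}w''w'.$$
Removing the edge at the first half-edge of the root gives the Schwinger–Dyson equation, as an identity of formal series:
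$$
\tau_W(eu)=m_e^{-1}\sum_{u=u_1e^ou_2}\tau_W(u_1)\tau_W(u_2)+\tau_W(D_e^Wu).\tag{2.1}
$$
For a function $\phi$ on loops, let $\Psi^0(\phi)(w)$ and $\Psi^1_W(\phi)(w)$ be the two terms on the right, with $\phi$ in place of $\tau_W$, averaged over the $|w|$ rotations $eu$ of $w$. Put $\Psi_W=\Psi^0+\Psi_W^1$. Then $\Psi_W(\tau_W)=\tau_W$.

### 2.2 The main result

Fix a potential $\overline W\ge0$ of degree at most $d\ge1$, and write $\bar\tau=\tau_{\overline W}$. We assume that there are $\epsilon,K_0>0$ such that, for every nontrivial loop $w$ at any vertex $v$,
$$
\mu(v)\,\epsilon^{|w|}\le\bar\tau(w)\le K_0^{|w|}.\tag{2.2}
$$
All potentials below satisfy $W^\sharp\le\overline W$, so their planar series converge absolutely. Put
$$
\|Q\|_W=\limsup_k\big|\tau_W((Q^*Q)^k)\big|^{1/2k},\qquad F(W)=\int_0^1\tau_{zW}(W)\,dz.
$$

Let $\Omega_L$ be the set of self-adjoint tuples such that, for all $Q$ of degree at most $L$,
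$$
\big|M^{-1}\operatorname{Tr}Q(A)\big|\le\bar\tau(Q^\sharp)+\frac{\|Q\|_1}L,\qquad
\|Q(A)\|\le\|Q^\sharp\|_{\overline W}+\frac{\|Q\|_1}L.\tag{2.3}
$$
These sets decrease with $L$. They are neighbourhoods of $0$ contained in $\{\|A\|\le K_0+1\}$. Write
$$
\pi=e^{M\operatorname{Tr}W}\mu^M,\qquad \mu_W^{M,L}=\pi(\,\cdot\mid\Omega_L),\qquad F^{M,L}(W)=M^{-2}\log\pi(\Omega_L).
$$

**Theorem 2.** *Assume (2.2).*

*(a) For every $\theta\in(0,1)$ there is $L_0$ with the following property. If $L\ge L_0$ and $W^\sharp\le\theta\overline W$, then $F^{M,L}(W)\to F(W)$, and for every polynomial $Q$,*
$$
M^{-1}\operatorname{Tr}Q(A)\to\tau_W(Q),\qquad\|Q(A)\|\to\|Q\|_W
$$
*in probability under $\mu_W^{M,L}$. The same holds for any Borel cutoffs $\Omega$ with $\Omega_L\subset\Omega\subset\Omega_{L_0}$.*

*(b) If $W^\sharp\le\overline W$, then $\tau_W$ is a positive trace and*
$$\lim_{L\to\infty}\limsup_{M\to\infty}|F^{M,L}(W)-F(W)|=0.$$
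*For every loop $w$ and $\eta>0$ there is $c>0$ such that, for all large $L$ and all $M\ge M(L)$,*
$$
\mu_W^{M,L}\big(|M^{-1}\operatorname{Tr}w(A)-\tau_W(w)|>2\eta\big)\le e^{-cM^2}.
$$

By compactness, the last sentence of (a) allows cutoffs given by finitely many inequalities.

### 2.3 Domination

We work in $C^*$-algebras with a faithful trace $\tau$, containing orthogonal projections $p_v$ with sum $1$ and $\tau(p_v)=\mu(v)$. Freeness refers to $\tau/\tau(1)$. In this subsection, polynomials are $*$-polynomials in a finite family of variables and in the $p_v$.

A *model* is a finite family $y$ all of whose words have nonnegative trace. The formula $\|x\|=\lim_k\tau((x^*x)^k)^{1/2k}$ shows that, for a model,
$$
Q^\sharp\le\overline Q\quad\Longrightarrow\quad|\tau(Q(y))|\le\tau(\overline Q(y)),\qquad\|Q(y)\|\le\|\overline Q(y)\|.\tag{2.4}
$$
It also shows that the right-hand sides can only increase if $y$ is replaced by a model with larger moments.

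A sequence $Y$ of families of random matrices is *dominated* by the model $y$, written $Y\prec y$, if for every $Q$,
$$
\limsup|M^{-1}\operatorname{Tr}Q(Y)|\le\tau(Q^\sharp(y)),\qquad\limsup\|Q(Y)\|\le\|Q^\sharp(y)\|.\tag{2.5}
$$
These bounds are uniform on bounded sets of polynomials of a given degree. Hence $Y\prec y$ and $P^\sharp\le\overline P$ imply $P(Y)\prec\overline P(y)$, even when the family of polynomials $P$ depends on $M$.

**Lemma 1.** *Let $Y\prec y$, and let $H$ be a finite family of independent GUE matrices of size $N$, with entries of variance $1/N$, independent of $Y$. Let $\xi$ be a standard free semicircular family, free from $y$ and the $p_v$. Then $(y,\xi)$ is a model and $(Y,H)\prec(y,\xi)$.*

The proof is in the Appendix.

### 2.4 The Langevin equation

Let $B$ be the standard Brownian motion for $|\cdot|_2$. Explicitly,
$$B_e=\Big(\frac N{Mm_e}\Big)^{1/2}p_{e^-}H^{[e]}p_{e^+},$$
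where the $H^{[e]}$ are independent Hermitian Brownian motions indexed by unoriented edges, and $H^{[e]}_1$ is GUE. We study
$$
X_s=Z+B_s+\frac12\int_0^s\big(D^W(X_{s'})-X_{s'}\big)\,ds'.\tag{2.6}
$$

On self-adjoint tuples the drift is half the gradient of the logarithm of the Lebesgue density of $\pi$. The process killed on leaving a bounded open set is therefore symmetric with respect to $\pi$.

We also solve (2.6) pathwise for tuples $Z$ which are not self-adjoint. The drift involves no adjoints. Thus the set of $Z$ for which the solution exists on $[0,T]$ is open, and the solution is holomorphic in $Z$ there.

In any $C^*$-algebra, the drift is Lipschitz on the ball of radius $R+1$, with a constant $C$ depending only on $R$ and $\overline W$. Gronwall's lemma gives the following stability property.

**(S)** *If a path bounded by $R$ satisfies the equation on $[0,T]$ up to a uniform error $\eta<e^{-CT}$, then the solution exists on $[0,T]$ and stays within $\eta e^{CT}$ of that path.*

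The *free equation* is (2.6) with a self-adjoint initial tuple $y$ and noise
$$b_e=(\tau(1)/m_e)^{1/2}p_{e^-}\beta^{[e]}p_{e^+},$$
where the $\beta^{[e]}$ are free Brownian motions, free from $y$ and the $p_v$. We write $x^W$ for its solution started from $0$.

**Lemma 2.** *(a) Let $a\ge1$, let $0\le U\le a^{-d}\overline W$, and suppose $0\le\tau(w(y))\le a^{|w|}\bar\tau(w)$ for all loops. The free solution $x$ with potential $U$ and initial value $y$ exists for all time, and*
$$
0\le\tau(w(x_s))\le a_s^{|w|}\bar\tau(w),\qquad a_s^2=1+(a^2-1)e^{-s}.
$$
*In particular $\|x_s\|\le aK_0$.*

*(b) If $W^\sharp\le\overline W$, then $x^W$ exists for all time, is bounded by $K_0$, and $\tau(w(x_s^W))\to\tau_W(w)$ as $s\to\infty$. In particular $\tau_W$ is a positive trace.*

*(c) If $W^\sharp\le\theta\overline W$ with $\theta<1$, then $\|Q(x_s^W)\|\to\|Q\|_W$ for every $Q$.*

*Proof.* Replace the potential $W$ by $zW$ and solve formally, with $x=\sum_kz^kx^{(k)}$:
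$$
x_s^{(0)}=e^{-s/2}y+\int_0^se^{-(s-s')/2}db_{s'},\qquad
x_s^{(k)}=\frac12\int_0^se^{-(s-s')/2}[z^{k-1}]D^W(x_{s'})\,ds'.
$$
Each $x_s^{(k)}$ is a norm limit of polynomials in $y$ and the increments of $b$. Their coefficients are nonnegative when $W\ge0$. In general they are bounded in modulus by those for $W^\sharp$. So (2.4) applies.

The free Itô formula [BS98], applied to truncations of this series, shows that $\phi_s(w)=\tau(w(x_s))$ satisfies
$$
\dot\phi_s(w)=\frac{|w|}2\big(\Psi_{zW}(\phi_s)(w)-\phi_s(w)\big)\tag{2.7}
$$
as a formal series in $z$. This system is triangular: $\Psi^0$ involves only shorter words, and $\Psi^1_{zW}$ only lower orders in $z$.

(a) Put $\psi_s(w)=a_s^{|w|}\bar\tau(w)$. Since $1\le a_s\le a$,
$$
\Psi^0(\psi_s)(w)=a_s^{|w|-2}\Psi^0(\bar\tau)(w),\qquad
\Psi^1_U(\psi_s)(w)\le a_s^{|w|-2}\Psi^1_{\overline W}(\bar\tau)(w).
$$
Thus $\Psi_U(\psi_s)\le a_s^{-2}\psi_s$. On the other hand,
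$$\dot\psi_s(w)=\tfrac{|w|}2(a_s^{-2}-1)\psi_s(w).$$
So $\psi$ is a supersolution of (2.7) for $W=U$ and $z=1$. By induction on $k$, and then on $|w|$, the sum of the first $k$ coefficients of $\phi_s(w)$ is at most $\psi_s(w)$.

It follows that the moments of $x_s^{(k)}$, and of every partial sum of $\sum z^kx_s^{(k)}$ with $0\le z\le1$, lie between $0$ and $\psi_s$. In particular $\|x_s^{(k)}\|\le aK_0$. For $z<1$ the series therefore converges to a solution with the required bounds. Let $z\uparrow1$ and use (S).

(b) Existence and the bound follow in the same way, using (2.4) and $a=1$. Since $y=0$, the same induction, now coefficient by coefficient, gives
$$|[z^k]\phi_s(w)|\le\tau^{(k)}_{\overline W}(w).$$
The triangular system also gives $[z^k]\phi_s(w)\to\tau_W^{(k)}(w)$. Dominated convergence concludes.

(c) Applying the preceding bounds to $W/\theta$ gives $\|x_s^{(k)}\|\le K_0\theta^k$. Take two-sided noise and start the equation from $0$ at time $-s$. By induction on $k$ and dominated convergence, each $x^{(k)}$ converges in norm at every fixed time as $s\to\infty$. Hence so does the solution at time $0$. Its limit has law $\tau_W$, and the trace is faithful. ∎

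By (b), the GNS construction for $\bar\tau$ gives a model $\bar x$ with moments $\bar\tau$, and $\|Q(\bar x)\|=\|Q\|_{\overline W}$.

**Lemma 3.** *Let $a,U,y,x$ be as in Lemma 2(a). Let $Z\prec y$ be independent of $B$, and let $W^\sharp\le U$, where $W$ may depend on $M$. Fix $T$.*

*(a) W.h.p. the solution of (2.6) exists on $[0,T]$ and is bounded by $aK_0+1$. Moreover $X_T\prec x_T$.*

*(b) If $X^0$ is the solution started from $0$, then for every loop $w$,*
$$
\limsup M^{-1}\big|\operatorname{Tr}w(X_T)-\operatorname{Tr}w(X_T^0)\big|\le\tau(w(x_T))-\tau(w(x_T^U)).
$$

*(c) If $W$ is fixed, then $M^{-1}\operatorname{Tr}Q(X_T^0)\to\tau(Q(x_T^W))$ and $\|Q(X_T^0)\|\to\|Q(x_T^W)\|$ in probability.*

*Proof.* Use the Euler scheme with a small step $h$:
$$X\mapsto(1-h/2)X+(h/2)D^W(X)+\Delta B.$$
Its iterates are polynomials in $Z$, the $p_v$, and finitely many GUE matrices. Since $N/M\le\tau(1)$, their coefficients are bounded in modulus by those of the free scheme for $U$. By Lemma 1, the matrix scheme is dominated by the free scheme.

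The free scheme converges to $x$ in norm as $h\to0$. So for small $h$, the matrix scheme is w.h.p. bounded by $aK_0+1/2$. By Lévy's maximal inequality and the norm bound for GUE matrices, $B$ oscillates by $O(\sqrt h)$ on each step, w.h.p. Property (S) shows that the solution exists and lies within $O(\sqrt h)$ of the scheme. Letting $h\to0$ proves (a).

For (b), the difference between the two Euler polynomials consists of the monomials containing a letter of $Z$. It is dominated by the corresponding free difference.

For (c), apply to the Euler polynomials Male's theorem [Ma]: independent GUE matrices, together with a strongly convergent deterministic family, converge strongly to their free product. Here the deterministic family is $(p_v)$. ∎

### 2.5 The cutoff

The lower bound in (2.2) is used only in part (a) of the next lemma.

**Lemma 4.** *(a) Any sequence of tuples with $\|Z\|\le\epsilon$ satisfies $Z\prec\bar x$.*

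*(b) A sequence of self-adjoint tuples satisfies $A\prec\bar x$ if and only if, for each $L$, it belongs to $\Omega_L$ w.h.p.*

*Proof.* (a) Read the letter $Z_e^*$ as the edge $e^o$. The trace inequalities follow directly from (2.2).

For the norms, consider the scalar matrices $\zeta_e=\epsilon E_{e^-e^+}$ in $M_{|V|}(\mathbb C)$, with $p_v=E_{vv}$. The norm of a block matrix is at most the norm of the matrix of norms of its blocks. Hence $\|Q(Z)\|\le\|Q^\sharp(\zeta)\|$. By (2.2),
$$\operatorname{Tr}R(\zeta)\le\bar\tau(R)/\min_v\mu(v)\qquad\text{whenever }R\ge0.$$
Taking $R=(Q^{\sharp*}Q^\sharp)^k$ and $k\to\infty$ gives $\|Q^\sharp(\zeta)\|\le\|Q^\sharp(\bar x)\|$.

(b) This follows from the definitions and the uniformity noted after (2.5). ∎

We shall use two further facts.

**(C)** *Suppose that an event $\mathcal E(A,W)$ holds w.h.p. for every deterministic self-adjoint sequence $A\prec\bar x$ and every sequence of potentials in a given class. Then there is $L$ such that $\mathbb P(\mathcal E(A,W))\ge1/2$ for all $M\ge L$, all $A\in\Omega_L$ and all $W$ in the class.*

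Indeed, counterexamples with $L\to\infty$ would form a dominated sequence.

**(B)** *If a set of paths on $[0,T]$ has probability at least $1/2$, then with probability at least $1-e^{-\kappa^2/2}$ the path $B$ is within $\kappa\sqrt T$ of that set in the norm $\sup_{s\le T}|\cdot|_2$.*

This follows from Borell's Gaussian isoperimetric inequality [Bo]. Note that $\|A\|\le C|A|_2/\sqrt M$.

### 2.6 Loss of memory

The next proposition is the main step. Its point is that one value of $L_0$ works for all times.

**Proposition 1.** *Let $\theta\in(0,1)$. There are $L_0$, $K$ and $\gamma<1$ such that the following holds for every integer $j\ge1$, w.h.p., uniformly in $A\in\Omega_{L_0}$ and $W^\sharp\le\theta\overline W$. The solution $X$ started from $A$ is bounded by $K+1$ on $[0,2j]$, and*
$$
\|X_{2j}-X^{[j]}_{2j}\|\le(2K+1)\gamma^{j-1},
$$
*where $X^{[j]}$ is the solution started from $0$ at time $j$, with the same noise.*

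*Proof.* To obtain uniformity, we allow arbitrary dependence of $A$ and $W$ on $M$. With $a_s$ as in Lemma 2, put
$$
a=\theta^{-1/d},\qquad U=\theta\overline W,\qquad\rho=(a/a_1)^{1/2}>1,\qquad K=aK_0+2.
$$

*Step 1: complex orbits.* Given a tuple $Z$ at an integer time $j$ and complex numbers $(\lambda_i)_{i\ge j}$, define an *orbit* as follows. Set $Y_j=Z$. On $[i,i+1]$, solve (2.6) with initial value $\lambda_iY_i$, and call the final value $Y_{i+1}$. An orbit is *bounded by $R$ up to time $T$* if all these solutions with $i<T$ exist and have norm at most $R$.

We claim:

> **(∗)** If $Z\prec\bar x$ depends only on the noise before time $j$, then for each $T$, w.h.p. all orbits issued from $Z$ with $|\lambda_i|\le\rho^2$ are bounded by $K$ up to time $T$.

First fix $\lambda$. If $Y_i\prec a_1\bar x$, then $\lambda_iY_i\prec a\bar x$. Lemmas 2(a) and 3(a) show that the next solution is w.h.p. bounded by $K-1$, and that $Y_{i+1}\prec a_1\bar x$. This proves the bound for fixed $\lambda$, by induction. By (S), it suffices to check the bound $K-1$ on a finite net of the polydisc, independent of $M$. This proves (∗).

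*Step 2: choice of constants.* By (S), there is $\eta_0>0$ with the following property. Suppose an orbit with $|\lambda_i|\le\rho$ is bounded by $K$ on $[T,T+2]$. If $Y_T$ is changed by at most $\eta_0$, the new orbit is bounded by $K+1$ on that interval. Put
$$
\epsilon_1=\min\Big(\frac12,\frac\epsilon{K+1}\Big),\qquad\omega=\frac{\log\rho}{\log(\rho/\epsilon_1)},\qquad\gamma=\rho^{-\omega}.
$$
Fix an integer $T_0\ge2$ with $(2K+1)\gamma^{T_0-1}\le\eta_0$.

Let $\mathcal C_j$ be the event that all orbits issued from $A$ at time $0$, with
$$\lambda_0=\dots=\lambda_{j-1}=1,\qquad|\lambda_i|\le\rho\quad(i\ge j),$$
are bounded by $K+1$ up to time $T_0+2j$.

By (∗) and (C), there is $L_0$ such that, for $A\in\Omega_{L_0}$ and large $M$, with probability at least $1/2$ all orbits with $|\lambda_i|\le\rho$ are bounded by $K$ up to time $T_0$. Apply (B) with $\kappa$ a small multiple of $\sqrt M$, and then (S). We obtain
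$$\mathbb P(\mathcal C_0)\ge1-e^{-cM}.$$
The index $L_0$ is now fixed.

*Step 3: $\mathcal C_j$ implies $\mathcal C_{j+1}$, w.h.p.* Put $Z_j=\epsilon_1X_j$ if $X_j$ exists and has norm at most $K+1$, and $Z_j=0$ otherwise. By Lemma 4(a), $Z_j\prec\bar x$. By (∗), w.h.p. all orbits issued from $Z_j$ at time $j$ with $|\lambda_i|\le\rho^2$ are bounded by $K$ up to time $T_0+2j+2$. We work on the intersection of this event with $\mathcal C_j$.

Consider orbits issued from $X_j$ at time $j$. For an integer $T$ with $j<T\le T_0+2j$, write $\lambda'=(\lambda_{j+1},\dots,\lambda_{T-1})$ and
$$
g(\lambda_j,\lambda')=Y_T(\lambda_j,\lambda')-Y_T(0,\lambda').
$$
This function is holomorphic. On the polydisc of radius $\rho$ it satisfies $\|g\|\le2K+1$.

If $|\lambda_j|\le\epsilon_1$, both orbits are among those issued from $Z_j$. Hence $g(\lambda_j,\cdot)$ is holomorphic and bounded by $2K$ on the larger polydisc of radius $\rho^2$. It vanishes whenever a coordinate of $\lambda'$ vanishes, because both orbits then restart from $0$. The Schwarz lemma, applied in each coordinate, gives
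$$
\|g(\lambda_j,\lambda')\|\le2K\rho^{-(T-j-1)}\qquad\text{for }|\lambda_j|\le\epsilon_1,\ |\lambda'_i|\le\rho.
$$
Now apply the three circles theorem in $\lambda_j$, with radii $\epsilon_1<1<\rho$:
$$
\|g(1,\lambda')\|\le(2K+1)\gamma^{T-j-1}\qquad\text{for }|\lambda_i'|\le\rho.\tag{2.8}
$$

For $T=T_0+2j$ the right-hand side is at most $\eta_0$. The orbits with $\lambda_j=0$ are bounded by $K$ for two more units of time. By the choice of $\eta_0$, those with $\lambda_j=1$ are bounded by $K+1$ for these two units. This is $\mathcal C_{j+1}$.

By induction, every $\mathcal C_j$ holds w.h.p., and so does (2.8). Taking $T=2j$ and $\lambda'=(1,\dots,1)$ finishes the proof. ∎

### 2.7 Proof of Theorem 2

**The subcritical case.** Let $\Omega_L\subset\Omega\subset\Omega_{L_0}$. Let $\mathcal N$ be a set of self-adjoint tuples defined by finitely many conditions
$$
|M^{-1}\operatorname{Tr}Q(A)-\tau_W(Q)|\le\eta,\qquad\big|\|Q(A)\|-\|Q\|_W\big|\le\eta.
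$$
We have $|\tau_W(Q)|\le\bar\tau(Q^\sharp)$ and $\|Q\|_W\le\|Q^\sharp\|_{\overline W}$. By adding conditions and decreasing $\eta$, we may therefore assume that $\mathcal N\subset\Omega_L$.

The tuple $X_{2j}^{[j]}$ has the law of $X_j^0$. Proposition 1, Lemma 3(c) and Lemma 2(b,c) show that, for a sufficiently large fixed $j$, we have $X_{2j}\in\mathcal N$ w.h.p., uniformly in $A\in\Omega_{L_0}$.

Let $q(A,\cdot)$ be the law at time $2j$ of the process killed on leaving $\{\|A\|<K+2\}$. Then $q(A,\mathcal N)\ge1-o(1)$ uniformly on $\Omega$. By symmetry,
$$
(1-o(1))\,\pi(\Omega\setminus\mathcal N)\le\int_{\Omega\setminus\mathcal N}q(A,\mathcal N)\,d\pi=\int_{\mathcal N}q(A,\Omega\setminus\mathcal N)\,d\pi\le o(1)\,\pi(\mathcal N).
$$
Thus $\pi(\mathcal N\mid\Omega)\to1$, which proves convergence of traces and norms.

**Free energy.** By Lemma 1, the Gaussian tuple is dominated by a model with moments $\tau_0\le\bar\tau$. Lemma 4(b) gives $\mu^M(\Omega_L)\to1$. Since $L_0$ works for all $zW$ with $0\le z\le1$, bounded convergence yields
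$$
F^{M,L}(W)=F^{M,L}(0)+\int_0^1\!\!\int M^{-1}\operatorname{Tr}W\,d\mu^{M,L}_{zW}\,dz\ \longrightarrow\ F(W).
$$
The same argument applies to $\Omega$. This proves (a).

**The critical case.** Let $W^\sharp\le\overline W$. Positivity was proved in Lemma 2(b). The cutoffs are uniformly bounded, so
$$|F^{M,L}(W)-F^{M,L}(\theta W)|\le C(1-\theta)$$
for all $M,L$. Also $F(\theta W)\to F(W)$ as $\theta\uparrow1$. Part (a) now gives
$$
\lim_{L\to\infty}\limsup_{M\to\infty}|F^{M,L}(W)-F(W)|=0.\tag{2.9}
$$

Put $f(A)=M^{-1}\operatorname{Tr}w(A)$. Apply Lemma 3 with $a=1$, $U=\overline W$ and $y=\bar x$. If $A\prec\bar x$, then $X_T\prec\bar x$, and
$$
\limsup|f(X_T)-\tau_W(w)|\le\bar\tau(w)-\tau(w(x_T^{\overline W}))+|\tau(w(x_T^W))-\tau_W(w)|.
$$
By Lemma 2(b), we can fix $T$ so that the right-hand side is less than $\eta$. Let $q$ now be the kernel at time $T$, with killing outside $\{\|A\|<K_0+2\}$. By (C), there is $L_1$ such that, for large $M$,
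$$q\big(A,\{|f-\tau_W(w)|\le\eta\}\big)\ge1/2\qquad(A\in\Omega_{L_1}).$$

On this ball the drift is Lipschitz for $|\cdot|_2$, uniformly in $M$, and $f$ is $C/M$-Lipschitz. So, among noise paths for which the process survives, $f(X_T)$ is $C_T/M$-Lipschitz for $\sup_s|\cdot|_2$. Put $\mathcal R=\{|f-\tau_W(w)|>2\eta\}$. By (B), there is $c>0$ with
$$
q(A,\mathcal R)\le e^{-cM^2}\qquad(A\in\Omega_{L_1}).
$$
This remains true if $L_1$ is increased. By (2.9), we may thus assume that
$$\pi(\Omega_{L_1})\le e^{cM^2/2}\pi(\Omega_L)$$
for every $L\ge L_1$ and all $M\ge M(L)$.

Finally, $X_T\prec\bar x$ whenever $A\prec\bar x$. Lemma 4(b) and (C) give $q(A,\Omega_{L_1})\ge1/2$ on $\Omega_L$, for large $L$ and $M$. By symmetry,
$$
\tfrac12\pi(\mathcal R\cap\Omega_L)\le\int_{\Omega_{L_1}}q(A,\mathcal R)\,d\pi\le e^{-cM^2/2}\pi(\Omega_L).
$$
This proves (b), after decreasing $c$. ∎

### 2.8 Proof of Theorem 1

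Return to $\Gamma=\mathbb A_n$, and define
$$\mathscr T_t^{n,v}(S)=\tau_{W_t}(P_S^v)/\mu(v).$$
The next lemma is the height representation of the loop weight, which also underlies [GJS, GJSZ].

**Lemma 5.** *The series $\mathscr T_t^{n,v}(S)$ is obtained from $\mathscr T_t(S)$ by multiplying the term of each configuration by a number in $[0,1]$. This number equals $1$ if $\delta<2$. If $\delta\ge2$, it equals $1$ once $n$ is large, depending on $v$ and the configuration.*

*Proof.* A gluing contributing to $\tau_{W_t}(P_S^v)$ is a configuration together with a labelling of the regions cut out by its loops. Adjacent regions have adjacent labels, and the marked region has label $v$.

The strings of a diagram divide its disc into cells. If the cell $c$ meets the boundary in $d_c$ arcs, then
$$
\mu(v)\sigma_S(w)=\prod_c\mu(c)^{1-d_c/2}.\tag{2.10}
$$
Likewise, after distributing the factors $m_e^{-1}$ between the two sides of each edge, a face $f$ with $d_f$ corners has weight $\mu(f)^{1-d_f/2}$.

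A region $R$ is a union of cells and faces glued along these arcs, so its total exponent is its Euler characteristic $\chi(R)$. The regions form a tree whose edges are the loops, and $\chi(R)=2-\deg R$. Root this tree at the marked region. The weight of the labelling is then
$$
\mu(v)^{-1}\prod_R\mu(R)^{\chi(R)}=\mu(v)\prod_{\text{loops}}\frac{\mu(\text{child})}{\mu(\text{parent})}.
$$
Sum over the labels, starting from the leaves. Each loop contributes $\delta$, unless labels exceeding $n$ have been omitted. For $\delta=2\cos(\pi/p)$ nothing is lost, because $\mu(p)=0$. ∎

**Lemma 6.** *Let $\delta\ge1$ and $r\ge0$. If $\mathscr T_r(S)$ is finite for one nonempty $S$, then there is $C$ such that $\mathscr T_r(S)\le C^{|S|}$ for all $S$.*

*Proof.* Moving the marked segment does not change $\mathscr T_r$. Replacing the root by another diagram of the same size changes only the loops through the root. Closing an additional cup on itself adds one loop. Therefore
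$$
\mathscr T_r(S')\le\delta^{|S|}\mathscr T_r(S)\quad\text{if }|S'|=|S|,\qquad\mathscr T_r(S)\le\mathscr T_r(S\cup).\tag{2.11}
$$
In particular $\mathscr T_r(\cup)<\infty$.

Suppose that $r_i>0$ and $|S_i|\ge2$ for some $i$. Attaching a copy of $S_i$ to a diagram $G$ along one edge gives a diagram $G'$ with
$$|G'|=|G|+|S_i|-1,\qquad r_i\mathscr T_r(G')\le\mathscr T_r(G).$$
Starting from $\cup$, we obtain diagrams $G_k$ with $1+k(|S_i|-1)$ strings and $\mathscr T_r(G_k)\le r_i^{-k}\mathscr T_r(\cup)$. Given $S$, take $k=|S|$, append cups to $S$ until it has size $|G_k|$, and apply (2.11).

If there is no such $i$, the vertices merely subdivide edges. Then $\mathscr T_r(S)=\mathscr T_0(S)(\mathscr T_r(\cup)/\delta)^{|S|}$, and $\mathscr T_0(S)\le(4\delta)^{|S|}$. ∎

We now apply Theorem 2 with $\overline W=W_r$. By (2.10), $W_t$ is self-adjoint. Since $\sigma_S\ge0$, the condition $|t_i|\le\theta r_i$ implies $W_t^\sharp\le\theta W_r$.

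To check (2.2), note that $\Gamma$ is a tree. Every loop $w$ therefore admits a non-crossing pairing of opposite edges. This pairing is a gluing with no other vertex, which proves the lower bound. It also defines a diagram $S$ with $\sigma_S(w)\ge c^{|w|}$. Lemmas 5 and 6 then give
$$
\bar\tau(w)\le\sigma_S(w)^{-1}\bar\tau(P_S^v)\le c^{-|w|}\mu(v)C^{|w|/2},
$$
which is the upper bound.

Parts (a) and (b) follow from Theorem 2, Lemma 5 and dominated convergence. The map $S\mapsto P_S^v$ preserves products and adjoints. Hence $\mathscr T_t^{n,v}$ is a tracial state, and so is its limit. This proves (c). ∎

## 3. A few models

### 3.1 Hermitian models and the $U(n)$ model

Take one vertex, with $\mu=1$, and finitely many edges. This is the usual Hermitian multi-matrix model.

**Corollary 1.** *Let $d\ge3$. In the space of self-adjoint polynomials of degree at most $d$ without constant term, consider the set on which the planar series converges absolutely. Every interior point $W$ of this set satisfies the conclusions of Theorem 2(a), for a suitable $\overline W$.*

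*Proof.* Choose $\overline W$ with convergent planar series, with all coefficients of degrees $1,\dots,d$ positive, and with $W^\sharp\le\theta\overline W$. The linear and cubic terms in (2.1) give, for all letters $e,e',e''$,
$$\bar\tau(eu)\ge c\,\bar\tau(u),\qquad\bar\tau(eu)\ge c\,\bar\tau(e'e''u).$$
Iterating these inequalities proves (2.2). ∎

The $U(n)$ model of [GJSZ] uses two vertices joined by $n$ edges, with $\mu=1$. Each loop carries one of $n$ colours, so $\tau_{W_t}(P_S^v)=\mathscr T_t(S)$ with $\delta=n$.

For $r\ge0$ self-adjoint and interior to $\mathcal D$, take $\overline W=W_r+\kappa\sum_{e,f}ef^o$, where $e,f$ leave the first vertex. Gluing the new vertices directly to the root proves the lower bound in (2.2).

For the upper bound, erase the new vertices. Each edge then carries the colour matrix $(1-\kappa J)^{-1}$, where $J$ is the all-ones matrix. Its norm is $(1-n\kappa)^{-1}$. Hence
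$$
\bar\tau(w)\le(1-n\kappa)^{-|w|/2}\,\mathscr T_{r'}(\cup^{|w|/2}),\qquad r_i'=r_i(1-n\kappa)^{-|S_i|}.
$$
For small $\kappa$ we have $r'\in\mathcal D$, and Lemma 6 applies. Thus Theorem 1(a) also holds for this model, with the cutoff built from $\overline W$.

### 3.2 The cup model

**Proposition 2.** *Let $\delta=\sqrt2$, and take the single vertex $\cup^b$ with $b$ large. There is an interior point $t>0$ of $\mathcal D$ with the following property. For no $K>0$ does the model with cutoff $\|A\|\le K$ satisfy $\mathbb E[M_v^{-1}\operatorname{Tr}P_S^v]\to\mathscr T_t(S)$ for all $S,v$.*

*Proof.* Removing the first edge shows that $m_k(t)=\mathscr T_t(\cup^k)$ satisfies
$$
m_{k+1}=\delta m_k+\sum_{j=1}^km_jm_{k-j}+bt\,m_{k+b}.
$$
The numbers $m_k(0)$ are the moments of the free Poisson law, whose right endpoint is $\Lambda=(1+\sqrt\delta)^2$.

Let $a=1.1$. The sequence $a^km_k(0)$ is a supersolution as soon as $1+bt\,a^b\Lambda^{b-1}\le a$. For large $b$, this holds for all $0\le t\le2(a^2\Lambda)^{-b}$. Thus $t=(a^2\Lambda)^{-b}$ is interior to $\mathcal D$, and $m_b(t)\le(a\Lambda)^b$.

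Here $\Gamma=\mathbb A_3$ and $\mu=(1,\sqrt2,1)$. The cups of the two shadings are represented at the vertices $2$ and $1$ by
$$
Z_2=2^{-1/4}(A_{21}A_{21}^*+A_{23}A_{23}^*),\qquad Z_1=2^{1/4}A_{21}^*A_{21},
$$
and $W_t=\sqrt2\,tZ_2^b$.

Suppose that convergence holds for some $K$. The limiting moments of $Z_1$ are at least $m_k(0)$, which forces $K^2\ge2^{-1/4}\Lambda$.

Let $J$ be a fixed $M_2\times M$ isometry. Consider the tuples for which $A_{21}$ and $A_{23}$ both lie within $\eta$, in operator norm, of $(2^{-1/8}\sqrt\Lambda-\eta)J$. They satisfy the cutoff. An affine change of variables shows that they have Gaussian measure at least $e^{-CM^2}$. For a small absolute $\eta$, their $Z_2$ is close to $\sqrt2\Lambda JJ^*$, so it has at least $M$ eigenvalues above $1.3\Lambda$. The partition function $\mathcal Z$ therefore satisfies
$$
M^{-2}\log\mathcal Z\ge\sqrt2\,(1.3/1.21)^b-C,
$$
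with $C$ independent of $b$ and $K$.

On the other hand, Jensen's inequality gives
$$M^{-2}\log\mathcal Z\le\mathbb E[M^{-1}\operatorname{Tr}W_t]\longrightarrow2t\,m_b(t)\le2a^{-b}.$$
For large $b$ these bounds are incompatible. ∎

### 3.3 A model with crossings

Take Hermitian matrices $X_1,\dots,X_n,Y$, and put
$$
W=\frac1{2n}\sum_{i=1}^n(X_iYX_iY+YX_iYX_i),\qquad\overline W=2W.
$$

**Proposition 3.** *For large $n$, the upper bound in (2.2) holds, but the convergence of traces and norms in Theorem 2(a) fails for every $L$.*

*Proof.* Consider a planar gluing with $k$ vertices besides the root. A closed $X$-line is a simple curve, and it is crossed by $Y$-lines an even, positive number of times. There are thus at most $k/2$ such lines, and their colours contribute at most $n^{k/2}$. The number of planar maps grows exponentially, so
$$\bar\tau(w)\le C^{|w|}\sum_k(C/\sqrt n)^k.$$
This proves the upper bound for large $n$.

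Suppose that traces and norms converge under $\mu_W^{M,L}$, and write $\operatorname{tr}=M^{-1}\operatorname{Tr}$. As in §2.7, the tuple then lies in $\Omega_{2L}$ w.h.p. Moreover, $\operatorname{tr}Y$ and $\operatorname{tr}X_iYX_i$ tend to $0$, while $\operatorname{tr}X_i^2\to\tau_W(X_i^2)\ge1$.

For a small fixed $y>0$, the translation $Y\mapsto Y+y$ maps $\Omega_{2L}$ into $\Omega_L$. It multiplies the Lebesgue density of $\pi$ by
$$
\exp\Big(M^2\Big[-y\operatorname{tr}Y-\frac{y^2}2+\frac1n\sum_i\big(2y\operatorname{tr}X_iYX_i+y^2\operatorname{tr}X_i^2\big)\Big]\Big).
$$
On a set of probability tending to one, this factor is at least $e^{M^2y^2/4}$. The translate of that set would have probability greater than one. ∎

So the lower bound in (2.2) cannot be dropped. For shaded Temperley–Lieb models on $\mathbb A_n$ it holds automatically.

## Appendix. Proof of Lemma 1

The free Wick formula shows that $(y,\xi)$ is a model. For the domination, it suffices to work along a subsequence of any given subsequence.

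Along a suitable subsequence, (2.5) holds almost surely for all $Q$. Conditioning on $Y$, we may assume that $Y$ is deterministic. After a further extraction, $N^{-1}\operatorname{Tr}Q(Y)$ and $\|Q(Y)\|$ converge for every $Q$.

The limiting norms define a unital $C^*$-algebra $\mathcal B$, generated by a family $\mathbf y$ and the $p_v$. The limiting traces define a tracial state $\varphi$ on $\mathcal B$, which need not be faithful. By hypothesis,
$$
|\varphi(Q(\mathbf y))|\le\tau(Q^\sharp(y))/\tau(1),\qquad\|Q(\mathbf y)\|\le\|Q^\sharp(y)\|.\tag{A.1}
$$

**Traces.** By Voiculescu's asymptotic freeness theorem [AGZ, Theorem 5.4.5], the normalized trace of a word in $(Y,H)$ converges in probability. The limit is a sum, over non-crossing pairings of the Gaussian letters, of products of values of $\varphi$. The first inequality in (A.1) bounds each factor by the corresponding factor for $(y,\xi)$.

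**Reduction of norms to a free product.** We use [CGP, Theorem 1.1]. For a self-adjoint polynomial $R$, a function $f$ with six bounded derivatives, and uniformly bounded deterministic $Y$, it gives
$$
\mathbb E\,N^{-1}\operatorname{Tr}f(R(Y,H))=\tau_N\big(f(R(Y,\xi))\big)+O(N^{-2}).
$$
Here $\tau_N$ is the trace on the free product of $M_N(\mathbb C)$ with the semicircular family.

Take $R=P^*P$, and take a bounded $f\ge0$ which vanishes on the free spectra and equals $1$ slightly above them. Then $\mathbb E\operatorname{Tr}f(R(Y,H))=O(1/N)$, and hence
$$
\limsup\|P(Y,H)\|\le\limsup_M\|P(Y,\xi)\|.\tag{A.2}
$$

**Passage to the limit.** This step follows Shlyakhtenko's appendix to [Ma]. Represent $\mathcal B$ faithfully on $\mathcal H$, let $q$ be the number of semicircular variables, and put
$$
\mathcal F=\bigoplus_{k\ge0}\big(L^2(\mathcal B,\varphi)\otimes\mathbb C^q\big)^{\otimes k}\otimes\mathcal H.
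$$
The algebra $\mathcal B$ acts on the first factor. The operators $\ell_i\zeta=(1\otimes e_i)\otimes\zeta$ satisfy
$$
\ell_i^*b\,\ell_j=\delta_{ij}\varphi(b)\qquad(b\in\mathcal B).
$$
The $C^*$-algebra generated by $\mathcal B$ and the $\ell_i$ is universal for these relations. This is [Pi, Theorem 3.4]; see [FR, Theorem 2.1 and Corollary 2.2] for the version which allows $\varphi$ to be non-faithful.

The same construction over $M_N(\mathbb C)$ realizes the free product, with $\xi_i=\ell_i+\ell_i^*$. In any norm ultraproduct of these realizations, the displayed relations hold over $\mathcal B$. Universality therefore gives
$$
\limsup_M\|P(Y,\xi)\|\le\|P(\mathbf y,\ell+\ell^*)\|_{\mathcal F}.\tag{A.3}
$$

**Positivity.** Let $G=P^*P$, evaluated at $(\mathbf y,\ell+\ell^*)$. The vectors $u\zeta$, where $u$ is a word and $\zeta\in\mathcal H$, span a dense subspace of $\mathcal F$. By the spectral theorem,
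$$
\|G\|=\sup_{u,\zeta}\ \limsup_k\,\langle u\zeta,G^ku\zeta\rangle^{1/k}.
$$

The compression of $u^*G^ku$ to $\mathcal H$ is a polynomial $R_k(\mathbf y)$. It is obtained by summing over non-crossing pairings of the semicircular letters and applying $\varphi$ to the enclosed words.

Apply the same rule to $u^*(P^{\sharp*}P^\sharp)^ku$, with the normalized trace of $y$ in place of $\varphi$. This gives a polynomial $\overline R_k$, and $R_k^\sharp\le\overline R_k$ by (A.1). Moreover, $\overline R_k(y)$ is the conditional expectation of $u^*(P^{\sharp*}P^\sharp)^ku$, evaluated at $(y,\xi)$, onto the algebra generated by $y$ and the $p_v$. Hence
$$
\|R_k(\mathbf y)\|\le\|\overline R_k(y)\|\le\|u(y,\xi)\|^2\,\|P^\sharp(y,\xi)\|^{2k}.
$$
Thus $\|G\|\le\|P^\sharp(y,\xi)\|^2$. Together with (A.2) and (A.3), this proves the lemma. ∎
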